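\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\wG}{\widetilde{G}}
\newcommand{\wGa}{\widetilde{\Gamma}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\id}{id}

\title[Automorphism groups of compact complex manifolds]{On the automorphism groups \\ of compact complex manifolds: \\ non-linearity of the group of components}
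\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a compact K\"ahler manifold, the group of connected components of the automorphism group is linear up to a finite kernel. We show that this fails for compact complex manifolds. We construct fourfolds whose automorphism group is discrete, finitely generated and not residually finite, and a sixfold whose automorphism group is discrete and has no linear representation with finite kernel. We also answer a question of Meersseman: the automorphisms that are smoothly isotopic to the identity can fill infinitely many components. This happens in dimension three, and in dimension six it can be stable under deformation.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a compact connected complex manifold. By Bochner--Montgomery \cite{BM}, $\Aut(X)$ is a complex Lie group with Lie algebra $H^0(X,T_X)$. Let $\Aut^0(X)$ be its identity component, and let $\Aut^1(X)$ be the subgroup of automorphisms which are isotopic to the identity through $C^\infty$ diffeomorphisms. We are interested in the group of components $\Aut^{\sharp}(X):=\Aut(X)/\Aut^0(X)$. It comes with homomorphisms
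\[
\Aut^1(X)/\Aut^0(X)\hookrightarrow \Aut^{\sharp}(X)\longrightarrow GL(H^2(X,\QQ))
\]
whose composite is trivial.

If $X$ is K\"ahler, the second map has finite kernel by Fujiki \cite{Fu} and Lieberman \cite{Li}. This reduces many questions on $\Aut(X)$ to questions on linear groups; the Jordan property, for instance, is proved in this way \cite{Kim}. If $X$ is projective, then moreover every finitely generated subgroup of $\Aut(X)$ is residually finite and virtually torsion free, by Bass--Lubotzky \cite{BL}. Without a K\"ahler metric there are still many representations at hand, such as those on Dolbeault cohomology or on the jets of the Kuranishi space, and one can ask whether the same picture holds. We consider the following two questions for an arbitrary compact complex manifold $X$.
\begin{enumerate}
\item[(A)] Does $\Aut^{\sharp}(X)$ have a finite dimensional linear representation with finite kernel? Are its finitely generated subgroups residually finite, or virtually torsion free?
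\item[(B)] Is $\Aut^1(X)/\Aut^0(X)$ finite?
\end{enumerate}
We know of no earlier example in which one of the properties in (A) fails. Question (B) is due to Meersseman. The group $\Aut^1(X)$ is the isotropy group of $X$ in his Teichm\"uller stack \cite{Me2}. In \cite{Me1} he constructed threefolds for which $\Aut^1(X)/\Aut^0(X)$ is finite and non-trivial, and left open whether it can be infinite.

\subsection*{Construction of the manifolds}
The examples for (A) are built in three steps (see \S 3 and \S 5.2).
\begin{enumerate}
\item[{\bf Step 1.}] Take the universal cover $\Omega$ of $(\CC^2\setminus\RR^2)\times\CC^2$.
\item[{\bf Step 2.}] Divide $\Omega$ by a lattice, a unit of a cubic field and a deck transformation, to get compact fourfolds $X_m$ $(m\geq 1)$.
\item[{\bf Step 3.}] Suspend an automorphism $\varphi$ of another manifold over $X_1$, to get a manifold $X_\varphi$.
\end{enumerate}

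Step 2 is modelled on the surfaces of Inoue \cite{In} and the manifolds of Oeljeklaus--Toma \cite{OT}. They use upper half planes, that is, tubes over half lines, and we use the tube over the non-convex cone $\RR^2\setminus\{0\}$. This cone is invariant under $SL_2(\RR)$ and is not simply connected. So, if $\oo$ is the ring of integers of the cubic field, our manifolds carry an action of the inverse image $\wGa$ of $SL_2(\oo)$ in the universal cover of $SL_2(\RR)$.

\subsection*{Main result}
The answer to each of the questions is negative.

\begin{itemize}
\item If $m$ does not divide $4$, then $\Aut(X_m)$ is discrete and finitely generated, and it is neither residually finite nor virtually torsion free. (Theorem \ref{main1})
\item There is a sixfold $X$ such that $\Aut(X)$ is discrete and every finite dimensional representation of $\Aut(X)$ has infinite kernel. (Theorem \ref{main2})
\item The group $\Aut^1/\Aut^0$ is infinite for this sixfold and all its small deformations, and also for a complex structure on the product of $S^3$ and a Heisenberg $3$-manifold. (Propositions \ref{deform} and \ref{three})
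\end{itemize}

Taking products with curves of genus $2$, we get such examples in all higher dimensions. We do not know the answer to (A) in dimension three. Our examples also do not decide whether $\Aut(X)$ is always Jordan, as asked by Popov \cite{Po}, or whether it always satisfies the Tits alternative.

The proof for (A) has two ingredients. One is a Liouville theorem (Lemma \ref{liouville}), proved as in \cite{In} and \cite{OT}, which rules out vector fields and makes all automorphisms of $X_m$ affine. The other is Deligne's discovery \cite{De} that central extensions of arithmetic groups need not be residually finite. In \S 4 we derive the case we need from Serre's congruence subgroup theorem. Deligne's theorem was applied to smooth mapping class groups by Krannich and Randal-Williams \cite{KR}. In our examples the elements which survive in no finite quotient are already trivial in the mapping class group.

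\section{Residual finiteness and congruence subgroups}
We collect the facts from group theory which will be used.

\begin{dfn}
The {\it finite residual} $R(G)$ of a group $G$ is the intersection of all its subgroups of finite index. Equivalently, it consists of the elements which are killed by every homomorphism to a finite group. $G$ is {\it residually finite} if $R(G)$ is trivial.
\end{dfn}

By a {\it linear representation} we mean a homomorphism to $GL_n(k)$, where $n\geq 1$ and $k$ is any field.

\begin{lem}\label{malcev}
Let $H$ be a finitely generated group, $\iota:H\to G$ a homomorphism and $h\in R(H)$. Then $\iota(h)$ lies in $R(G)$ and in the kernel of every linear representation of $G$.
\end{lem}
\begin{proof}
The first assertion is clear. If $\rho$ is a linear representation of $G$, then $\rho(\iota(H))$ is a finitely generated linear group, so it is residually finite by Malcev's theorem \cite{Ma}. Hence $\rho(\iota(h))=1$.
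\end{proof}

\begin{thm}[Serre \cite{Se}]\label{serre}
Let $K\neq\QQ$ be a number field with a real embedding, and let $\oo$ be its ring of integers. Then every subgroup of finite index of $SL_2(\oo)$ contains the kernel of $SL_2(\oo)\to SL_2(\oo/q\oo)$ for some integer $q\geq 1$.
\end{thm}

\begin{thm}[Beyl \cite{Be}]\label{beyl}
The Schur multiplier $H_2(SL_2(\ZZ/q\ZZ),\ZZ)$ has order $2$ if $4$ divides $q$, and is trivial otherwise.
\end{thm}

For a central extension $1\to C\to E\to G\to 1$ there is an exact sequence
\begin{equation}\label{five}
H_2(G,\ZZ)\longrightarrow C\longrightarrow E/[E,E].
\end{equation}
So Theorem \ref{beyl} bounds the order of $C\cap[E,E]$ by $2$ when $G=SL_2(\ZZ/q\ZZ)$.

\section{Compact quotients of a tube domain}
In this section we define the fourfolds $X_m$ and a group which acts on them.

\subsection{A cubic field}
Let $u>1$ be the real root of $t^3-t-1$ and let $K:=\QQ(u)\subset\RR$. The discriminant of the polynomial is $-23$. Hence the other two roots are not real, and the ring of integers of $K$ is $\oo=\ZZ[u]$. We fix a non-real embedding $K\to\CC$, $a\mapsto a'$, and apply it entrywise to vectors and matrices. We have
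\begin{equation}\label{units}
u\,|u'|^2=1,\qquad u\,(u-1)(u+1)=1.
\end{equation}
In particular $u$, $u-1$ and $u^2-1$ are units of $\oo$.

Put $\Lambda:=\oo^2$. The map $\lambda\mapsto(\lambda,\lambda')$ embeds $\Lambda$ as a cocompact lattice in $\RR^2\times\CC^2$, while $\Lambda$ is dense in $\RR^2$.

\subsection{The space $\Omega$}
Let $T:=\{z\in\CC^2\mid \im z\neq 0\}$. We write a point of $\RR^2\setminus\{0\}$ as
\[
y(s,\theta):=e^s(\cos 2\pi\theta,\ \sin 2\pi\theta),
\]
so that the $(s,\theta)$-plane is the universal cover of $\RR^2\setminus\{0\}$. Let $\Omega:=\RR^2\times\CC^2\times\RR^2$, with coordinates $(x,w,s,\theta)$. The map
\[
\dev:\Omega\to T\times\CC^2;\qquad (x,w,s,\theta)\mapsto (z,w)=(x+iy(s,\theta),\,w)
\]
is a universal covering, and we pull the complex structure back by it. Then $(z,w)$ are local holomorphic coordinates everywhere on $\Omega$. The following maps are holomorphic automorphisms of $\Omega$:
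\begin{align*}
t_\lambda(x,w,s,\theta)&:=(x+\lambda,\ w+\lambda',\ s,\ \theta)\qquad(\lambda\in\Lambda),\\
\delta(x,w,s,\theta)&:=(ux,\ u'w,\ s+\log u,\ \theta),\\
c(x,w,s,\theta)&:=(x,\ w,\ s,\ \theta+1).
\end{align*}
Here $c$ generates the deck group of $\dev$ and commutes with $t_\lambda$ and $\delta$, and $\delta t_\lambda\delta^{-1}=t_{u\lambda}$.

\begin{lem}\label{liouville}
A holomorphic function on $\Omega$ which is invariant under all $t_\lambda$ is constant.
\end{lem}
\begin{proof}
For fixed $(s,\theta)$ the function descends to the compact torus $(\RR^2\times\CC^2)/\Lambda$, so it is bounded in $(x,w)$. By Liouville's theorem it does not depend on $w$. It is then invariant under $x\mapsto x+\lambda$ for all $\lambda\in\Lambda$, and by density it does not depend on $x$. Since it is holomorphic, its derivatives with respect to $z$ vanish as well.
\end{proof}

\subsection{The manifolds $X_m$}
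For $m\geq 1$ let
\[
\Pi_m:=\{t_\lambda\delta^kc^{ml}\mid \lambda\in\Lambda,\ k,l\in\ZZ\}\cong(\Lambda\rtimes\ZZ)\times\ZZ.
\]
This group acts on the $(s,\theta)$-plane through the lattice of translations $(\log u)\ZZ\times m\ZZ$. The kernel of this action is $\Lambda$, which acts on each fiber $\RR^2\times\CC^2$ as a cocompact lattice. Hence $\Pi_m$ acts on $\Omega$ freely, properly discontinuously and cocompactly.

\begin{dfn}
We put $X_m:=\Pi_m\backslash\Omega$.
\end{dfn}

Thus $X_m$ is a compact connected complex manifold of dimension $4$.

\subsection{The groups $\wG$ and $\wGa$}
A matrix $g\in GL_2(\oo)$ acts on $T\times\CC^2$ by $(z,w)\mapsto(gz,g'w)$. Let $\wG$ be the group of all lifts of these maps to $\Omega$, and let $\wGa\subset\wG$ be the inverse image of $SL_2(\oo)$. Note that $\delta$ and $c$ belong to $\wG$. A lift of $g$ has the form
\[
\gamma(x,w,s,\theta)=(gx,\ g'w,\ \tilde g(s,\theta)),
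\]
where $\tilde g$ is a lift of $g:\RR^2\setminus\{0\}\to\RR^2\setminus\{0\}$. Since $g$ commutes with the flow $y\mapsto e^\tau y$, the map $\tilde g$ commutes with the flow $s\mapsto s+\tau$. Therefore
\begin{equation}\label{normalize}
\gamma t_\lambda\gamma^{-1}=t_{g\lambda},\qquad \gamma\delta\gamma^{-1}=\delta,\qquad \gamma c\gamma^{-1}=c^{\pm1},
\end{equation}
where the sign is that of $\det g$. So $\wG$ normalizes $\Pi_m$ and acts holomorphically on $X_m$. The kernel of this action is $\wG\cap\Pi_m$. Looking at the induced affine maps of $\CC^4$, we find
\begin{equation}\label{kernel}
\wG\cap\Pi_m=\langle\delta,c^m\rangle,\qquad \wGa\cap\Pi_m=\langle c^m\rangle.
\end{equation}

\section{The finite residual of $\wGa$}
By \eqref{normalize} we have a central extension
\[
1\longrightarrow\langle c\rangle\longrightarrow\wGa\longrightarrow SL_2(\oo)\longrightarrow 1.
\]
The arithmetic group $SL_2(\oo)$ is finitely generated, hence so is $\wGa$. We show that $c^4$ lies in its finite residual. This is an instance of the theorem of \cite{De}; the proof below uses only the results quoted in \S 2.

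\subsection{Relations}
Through $\gamma\mapsto\tilde g$ we regard $\wGa$ as a subgroup of the group of all lifts of elements of $SL_2(\RR)$ to the $(s,\theta)$-plane. Let $U(t)$ and $L(t)$ $(t\in\RR)$ be the one-parameter groups which lift
\[
\begin{pmatrix}1&t\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\t&1\end{pmatrix}.
\]
They belong to $\wGa$ for $t\in\oo$. Let $H\in\wGa$ be a lift of $\diag(u,u^{-1})$, and put $W:=U(1)L(-1)U(1)$.

\begin{lem}\label{relations}
We have $HU(t)H^{-1}=U(u^2t)$, $\ WU(t)W^{-1}=L(-t)$ and $W^4=c^{-1}$.
\end{lem}
\begin{proof}
$W$ lifts the rotation $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. In each of the first two formulas both sides are flows, and they lift the same flow on $\RR^2\setminus\{0\}$. So they agree.

To identify $W$, follow the vector $(1,0)$ along the three flows. The first one fixes it, the second moves it along a segment to $(1,-1)$, and the third moves this point along a segment to $(0,-1)$. Along the way $\theta$ decreases by $1/4$. Hence $W(s,\theta)=(s,\theta-1/4)$.
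\end{proof}

\subsection{Finite quotients}

\begin{prop}\label{residual}
$c^4\in R(\wGa)$.
\end{prop}
\begin{proof}
Let $\rho:\wGa\to Q$ be a homomorphism to a finite group. By Theorem \ref{serre}, the image of $\ker\rho$ in $SL_2(\oo)$ contains the principal congruence subgroup of some level $q$. We may assume that $q$ is a multiple of the order of $Q$. Let $E$ be the image of
\[
\wGa\longrightarrow Q\times SL_2(\oo/q\oo),
\]
and denote the image of $\gamma\in\wGa$ in $E$ by $\bar\gamma$. It suffices to show that $\bar c^{\,4}=1$.

By the choice of $q$, an element of $\wGa$ which is trivial in $SL_2(\oo/q\oo)$ lies in $\langle c\rangle\ker\rho$. So the kernel of $E\to SL_2(\oo/q\oo)$ is the central subgroup $C:=\langle\bar c\rangle$. Let $E_0\subset E$ be the inverse image of the subgroup $SL_2(\ZZ/q\ZZ)$. Since $SL_2(\ZZ)\to SL_2(\ZZ/q\ZZ)$ is onto, we get a central extension
\[
1\longrightarrow C\longrightarrow E_0\longrightarrow SL_2(\ZZ/q\ZZ)\longrightarrow 1.
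\]
The elements $\bar U(1)$, $\bar L(-1)$ and $\bar W$ lie in $E_0$, and $\bar U(1)^q=1$.

Let $a$ be an integer prime to $q$, and choose $h\in E_0$ over $\diag(a,a^{-1})$. Then
\[
h\,\bar U(t)\,h^{-1}=\chi(t)\,\bar U(a^2t)\qquad(t\in\oo)
\]
for a homomorphism $\chi:\oo\to C$. The commutator of $h$ and $\bar H$ lies in $C$, so conjugation by $h$ commutes with conjugation by $\bar H$. Applying the two conjugations to $\bar U(t)$ in both orders and using Lemma \ref{relations}, we get
\[
\chi(t)\,\bar U(u^2a^2t)=\chi(u^2t)\,\bar U(a^2u^2t).
\]
Thus $\chi$ is trivial on $(u^2-1)\oo$, which is all of $\oo$ by \eqref{units}. It follows that $\bar U(1)$ is conjugate to $\bar U(1)^{a^2}$ in $E_0$.

We write $E_0/[E_0,E_0]$ additively. Let $\xi$ be the class of $\bar U(1)$ in it, and let $n$ be the order of $\xi$. Then $n$ divides $q$, and $a^2\equiv 1 \pmod n$ for all $a$ prime to $q$. Every unit modulo $n$ lifts to a unit modulo $q$, so every element of $(\ZZ/n\ZZ)^\times$ has square $1$. This forces $n$ to divide $24$.

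By Lemma \ref{relations}, the classes of $\bar L(-1)$, $\bar W$ and $\bar c$ are $\xi$, $3\xi$ and $-12\xi$. Hence $\bar c^{\,2}\in C\cap[E_0,E_0]$. This group has order at most $2$ by \eqref{five} and Theorem \ref{beyl}, so $\bar c^{\,4}=1$.
\end{proof}

\section{Main result}
\subsection{The case where $c$ acts with finite order}
We first determine the automorphism group of $X_m$.

\begin{lem}\label{novf}
$H^0(X_m,T_{X_m})=0$.
\end{lem}
\begin{proof}
Lift a holomorphic vector field to $\Omega$ and write it in the frame $\partial/\partial z_j$, $\partial/\partial w_j$. The coefficients are invariant under all $t_\lambda$, so they are constant by Lemma \ref{liouville}. The map $\delta$ acts on constant fields by
\[
D:=\diag(u,u,u',u'),
\]
and $1$ is not an eigenvalue of $D$.
\end{proof}

\begin{prop}\label{aut}
$\Aut(X_m)=\wG/\langle\delta,c^m\rangle$. This group contains $\wGa/\langle c^m\rangle$ as a subgroup of finite index.
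\end{prop}
\begin{proof}
Lift an automorphism of $X_m$ to an automorphism $\psi$ of $\Omega$. It normalizes $\Pi_m$, and hence also the commutator subgroup of $\Pi_m$, which is $(u-1)\Lambda=\Lambda$. So $\psi t_\lambda\psi^{-1}=t_{A\lambda}$ for an automorphism $A$ of the abelian group $\Lambda$, and
\begin{equation}\label{period}
\dev\circ\psi\circ t_\lambda=\dev\circ\psi+(A\lambda,(A\lambda)').
\end{equation}
The partial derivatives of $\dev\circ\psi$ with respect to $(z,w)$ are therefore invariant under all $t_\lambda$, and they are constant by Lemma \ref{liouville}. Thus $\psi$ lifts an affine map $\alpha(v)=Pv+b$ of $\CC^4$, with $P$ invertible. By \eqref{period},
\begin{equation}\label{lattice}
P(\lambda,\lambda')=(A\lambda,(A\lambda)')\qquad(\lambda\in\Lambda).
\end{equation}

Since $\psi\delta\psi^{-1}\in\Pi_m$, there are $k\in\ZZ$ and $\mu\in\Lambda$ with
\begin{equation}\label{conj}
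\alpha D\alpha^{-1}(v)=D^kv+(\mu,\mu').
\end{equation}
The eigenvalues of $D^k$ have absolute values $u^k$ and $u^{-k/2}$, so $k=1$. Then $P$ commutes with $D$, and $P=\diag(g,g_1)$ with $2\times2$ blocks. By \eqref{lattice} we have $g\Lambda=\Lambda$ and $g_1\lambda'=(g\lambda)'$ for all $\lambda\in\Lambda$. This means that $g\in GL_2(\oo)$ and $g_1=g'$. The constant term of \eqref{conj} gives $(1-D)b=(\mu,\mu')$, so $b=(\nu,\nu')$ with $\nu=(1-u)^{-1}\mu\in\Lambda$. Hence $\psi\in t_\nu\wG$, and the first assertion follows from \eqref{kernel}.

By \eqref{kernel}, $\wGa/\langle c^m\rangle$ embeds in $\wG/\langle\delta,c^m\rangle$. Its image is the kernel of the determinant map to $\oo^\times/\langle u^2\rangle$. The latter group is finite, because $\oo^\times$ has rank one by Dirichlet's unit theorem.
\end{proof}

\begin{thm}\label{main1}
Assume that $m$ does not divide $4$. Then the automorphism group of the compact complex fourfold $X_m$ is discrete and finitely generated. It is not residually finite, it is not virtually torsion free, and it has no faithful linear representation.
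\end{thm}
\begin{proof}
The group is discrete by Lemma \ref{novf} and finitely generated by Proposition \ref{aut}. The image of $c$ in it has order $m$, so the image of $c^4$ is a non-trivial element of finite order. By Proposition \ref{residual} and Lemma \ref{malcev}, this element lies in every subgroup of finite index and in the kernel of every linear representation.
\end{proof}

\subsection{The case where $c$ acts with infinite order}
Let $F$ be a compact connected complex manifold and let $\varphi\in\Aut(F)$. We let $\Pi_1$ act on $\Omega\times F$ by
\[
t_\lambda\times\id,\qquad \delta\times\id,\qquad c\times\varphi^{-1},
\]
and put $X_\varphi:=\Pi_1\backslash(\Omega\times F)$. This is a compact complex manifold of dimension $\dim F+4$, and the projection $\pi:X_\varphi\to X_1$ is a flat holomorphic bundle with fiber $F$.

Let $\wGa$ act on $\Omega\times F$ through the first factor. By \eqref{normalize} this action normalizes that of $\Pi_1$, so it descends to $X_\varphi$. We denote by $f\in\Aut(X_\varphi)$ the image of $c$. It is also induced by $\id\times\varphi$, so it preserves each fiber of $\pi$ and acts on it as $\varphi$.

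\begin{thm}\label{main2}
Assume that $\varphi$ has infinite order and preserves no non-zero holomorphic vector field on $F$. Then the following hold.
\begin{enumerate}
\item $\Aut^0(X_\varphi)$ is trivial, and $\wGa$ acts faithfully on $X_\varphi$.
\item $f$ has infinite order, and $f^4$ lies in every subgroup of finite index of $\Aut(X_\varphi)$ and in the kernel of every linear representation. In particular $\Aut^{\sharp}(X_\varphi)$ has no linear representation with finite kernel.
\item $f\in\Aut^1(X_\varphi)$. In particular $\Aut^1(X_\varphi)/\Aut^0(X_\varphi)$ is infinite.
\end{enumerate}
\end{thm}
\begin{proof}
(1) The fibers of $\pi$ are compact and connected, so a holomorphic vector field on $X_\varphi$ projects to one on $X_1$. By Lemma \ref{novf} it is tangent to the fibers. Its lift to $\Omega\times F$ is then a holomorphic map from $\Omega$ to the finite dimensional space $H^0(F,T_F)$. This map is invariant under all $t_\lambda$, so it is constant by Lemma \ref{liouville}. Invariance under $c\times\varphi^{-1}$ shows that its value is preserved by $\varphi$, and so it is zero.

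If $\gamma\in\wGa$ acts trivially on $X_\varphi$, then it acts trivially on $X_1$, and $\gamma=c^k$ by \eqref{kernel}. Then $\varphi^k=\id$, so $k=0$.

(2) This follows from (1), Proposition \ref{residual} and Lemma \ref{malcev}.

(3) The smooth flow $\theta\mapsto\theta+\tau$ on $\Omega\times F$, which leaves $x$, $w$, $s$ and the point of $F$ unchanged, commutes with the action of $\Pi_1$. It descends to a smooth flow on $X_\varphi$, whose time one map is $f$.
\end{proof}

\begin{exm}\label{six}
Let $F$ be the square of an elliptic curve and let $\varphi=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. The eigenvalues of $\varphi$ on $H^0(F,T_F)$ are $\kappa^{\pm1}$, where $\kappa=(3+\sqrt5)/2>2$. So Theorem \ref{main2} applies, and $X_\varphi$ has dimension $6$.
\end{exm}

Because $f^4$ is invisible in linear representations, it cannot be destroyed by a small deformation.

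\begin{prop}\label{deform}
Let $X$ be the sixfold of Example \ref{six}, and let $\mathcal{X}\to(S,0)$ be its Kuranishi family. For every $t\in S$ close to $0$, the group $\Aut^0(\mathcal{X}_t)$ is trivial and the group $\Aut^1(\mathcal{X}_t)$ is infinite.
\end{prop}
\begin{proof}
The first assertion follows from $H^0(X,T_X)=0$ by semicontinuity. The same vanishing implies that the Kuranishi family is universal (see \cite{Wa}, \cite{Ca}). Hence $\Aut(X)$ acts on the germ $(S,0)$, and each automorphism of $X$ extends to an automorphism of the germ of $\mathcal{X}$ along $X$ which covers its action on $(S,0)$. Let $\mathfrak{m}$ be the maximal ideal of $\mathcal{O}_{S,0}$. By Theorem \ref{main2}(2), $f^4$ acts trivially on each of the finite dimensional spaces $\mathcal{O}_{S,0}/\mathfrak{m}^k$. Since $\bigcap_k\mathfrak{m}^k=0$, it acts trivially on $(S,0)$. So $f^4$ extends to automorphisms $g_t$ of the fibers $\mathcal{X}_t$ for $t$ near $0$.

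We identify the fibers with $X$ as smooth manifolds. Then $g_t\to f^4$ in the $C^1$ topology as $t\to0$. For $t$ near $0$, $g_t$ is therefore isotopic to $f^4$, and hence to the identity.

It remains to see that $g_t$ has infinite order. The flat structure of $\pi$ gives a splitting $T_X=\pi^*(T_{X_1}\oplus M_+\oplus M_-)$, where $M_\pm$ are the flat line bundles defined by the eigenlines of $\varphi$. The differential of $f$ acts on the three summands by $1$, $\kappa$ and $\kappa^{-1}$. Take a metric which is pulled back from $X_1$ and makes the summands orthogonal. Write a tangent vector as $v=v_++v_0$, where $v_+$ is its component in $\pi^*M_+$. If $|v_0|\leq|v_+|$, then
\[
|(df^4v)_+|=\kappa^4|v_+|,\qquad |(df^4v)_0|\leq|v_+|.
\]
For $t$ near $0$ and all such $v$ we thus have
\[
|(dg_tv)_+|\geq 2|v_+|\geq|(dg_tv)_0|.
\]
By induction $|(dg_t^{\,n}v)_+|\geq2^n|v_+|$ for all $n\geq 1$, so no power of $g_t$ is the identity.
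\end{proof}

Finally we give an example for (B) of dimension three. It needs no arithmetic, but unlike the sixfold it has vector fields. Let $B:=\CC/\ZZ[i]$, and let $M$ be a hermitian holomorphic line bundle of degree one on $B$. Its unit circle bundle $N$ is a Heisenberg manifold. As in the construction of Calabi--Eckmann \cite{CE}, let $\tau\in\CC$ act on $(M\setminus 0)\times(\CC^2\setminus\{0\})$ by the scalars $(e^{\tau},e^{i\tau})$, and let $Y$ be the quotient. The action is free and proper, and each orbit meets $N\times S^3$ exactly once. So $Y$ is a compact complex threefold diffeomorphic to $N\times S^3$. It is a holomorphic principal bundle over $B\times\PP^1$ with group
\[
J:=(\CC^\times)^2/\{(e^{\tau},e^{i\tau})\}=U(1)\times U(1),
\]
which is an elliptic curve isomorphic to $B$. Choose an isomorphism of elliptic curves $h=(h_1,h_2):B\to J$. Let $g\in\Aut(Y)$ be the map which acts on the fiber over $(b,p)\in B\times\PP^1$ by $h(b)$.

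\begin{prop}\label{three}
The automorphism $g$ lies in $\Aut^1(Y)$ and has infinite order in $\Aut^1(Y)/\Aut^0(Y)$.
\end{prop}
\begin{proof}
On $N\times S^3$ we have $g(n,v)=(h_1(b)n,\,h_2(b)v)$, where $b\in B$ is the image of $n$. The circle acts on $S^3$ as a subgroup of the unit quaternions, and every map $B\to S^3$ is null-homotopic. So $g$ is isotopic to $(n,v)\mapsto(h_1(b)n,v)$. Now lift a loop of translations of $B$, of class $\ell\in H_1(B,\ZZ)$, to an isotopy of $N$ by means of a connection. The isotopy ends at a gauge transformation $B\to U(1)$. Its class in $H^1(B,\ZZ)$ is, up to sign, the contraction of $c_1(M)$ with $\ell$. Since $\deg M=1$, every class occurs in this way, in particular that of $h_1$. Hence $g\in\Aut^1(Y)$.

Suppose that $g^k\in\Aut^0(Y)$, and choose a smooth path $\psi_t$ in $\Aut^0(Y)$ from the identity to $g^k$. Holomorphic vector fields on $Y$ project to $B\times\PP^1$, so $\psi_t$ covers a loop $(a_t,b_t)$ in $\Aut^0(B)\times\Aut(\PP^1)$. On each fiber $\psi_t$ is an affine map of $J$-torsors. Its linear part belongs to a finite group and depends continuously on $t$, so it is trivial. Thus $\psi_t$ commutes with $J$.

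Divide $Y$ by the first factor $U(1)$ of $J$. We obtain a path of automorphisms of the circle bundle $B\times S^3\to B\times\PP^1$, which covers $(a_t,b_t)$ and goes from the identity to the gauge transformation $h_2^k$. A second such path is $a_t\times\tilde b_t$, where $\tilde b_t$ is a $U(1)$-equivariant lift of $b_t$ to $S^3$ starting at the identity. It ends at a gauge transformation which is pulled back from $\PP^1$, and is therefore null-homotopic. The two paths differ by a path of gauge transformations. So $h_2^k:B\to U(1)$ is null-homotopic. Since $h$ is an isomorphism, this implies $k=0$.
\end{proof}

\end{document}
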